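# Controlled derivation of multi-channel Hubbard models for ultracold nonreactive molecules at any site occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold nonreactive molecules (NRMs) in an optical lattice couple to a dense spectrum of collision complexes. Wall *et al.* [1] derived a multi-channel Hubbard model for this system. Their derivation allows at most two molecules per site, treats each site as a harmonic well, and has no error bound. Starting from the same continuum resonance model, we derive a multi-channel Hubbard model with no occupancy constraint and no harmonic approximation. We prove an operator-norm bound on the difference between the continuum and lattice time evolutions. The bound holds for bosons and fermions with any number of internal states, grows at most polynomially with the number of molecules, and does not depend on the number of complexes or on their level spacing. For spinless bosons we express the three-molecule parameters of the model in closed form through the two-molecule ones. We also show that the constraint of two molecules per site can leave a finite error in a limit where the error of the new model vanishes.

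## I. Introduction

Two NRMs at short range can form any of a large number of bimolecular collisional complexes (BCCs) [2]. Doçaj *et al.* [3] argued that this replaces the Hubbard $U$ by a family of on-site states, with energies $U_\alpha$ and tunneling overlaps $\mathcal O_\alpha$. Wall *et al.* [1] derived that model from a microscopic description, and Ref. [4] examined its parameters. Ewart *et al.* [5] found that it has an unusual fluid regime. All of these works use the model with at most two molecules per site.

Related lattice models exist for atoms near one Feshbach resonance. They are obtained by projecting on a single band [6] or by matching to two-body solutions [7]. Recent work on shielded molecules [8] concerns the case in which the complexes are inaccessible. To our knowledge, none of these derivations bounds the many-body error.

A dense spectrum makes such a bound difficult. The complexes extend over many band gaps, so they are degenerate with the higher bands, and their total coupling strength can exceed the gap. Estimates based on the norm of the coupling are then useless. We use time-averaged estimates instead, which involve only the coupling strength per unit energy.

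Section II presents the lattice model and our main result, Eq. (7). Section III constructs the zero-range Hamiltonian for any number of molecules. Section IV proves the time-averaged estimates, and Sec. V uses them to derive Eq. (7). Section VI gives the on-site parameters at higher filling, and Sec. VII concludes.

## II. Overview of the lattice model and its accuracy

### A. Continuum model

We set $\hbar=m=1$, where $m$ is the molecular mass. Molecules are annihilated by Bose or Fermi fields $\psi_s$, where $s$ labels finitely many degenerate internal states. (Internal energies conserved by the collisions can be removed in a rotating frame.) Complexes are annihilated by Bose fields $B_b$, whose number is finite but arbitrary. The uncoupled Hamiltonian $H_0$ is the second quantization of

$$h=-\tfrac12\nabla^2+V\quad\text{(molecules)},\qquad h_B+\nu_b=-\tfrac14\nabla^2+V_B+\nu_b\quad\text{(BCCs)}.$$

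The potentials $V$ and $V_B$ are bounded and periodic on $\mathbb R^3$, and $F=\sup|\nabla V|$ is finite. We work at fixed total molecule number $N$, with each BCC counted twice.

The couplings $w_b^{ss'}$ are symmetric in $s,s'$ for bosons and antisymmetric for fermions. Write $|w_b|^2=\sum_{ss'}|w_b^{ss'}|^2$, and define

$$X_{ss'}(\mathbf R)=\sum_b (w_b^{ss'})^*B_b(\mathbf R),\qquad Y_{\mathbf r;ss'}(\mathbf R)=\tfrac1{\sqrt2}\psi_{s'}(\mathbf R-\tfrac{\mathbf r}2)\psi_s(\mathbf R+\tfrac{\mathbf r}2).\tag{1}$$

We regard $X$ and $Y_{\mathbf r}$ as maps from the $N$-molecule space to square-integrable functions of $(\mathbf R,s,s')$ with values in the $(N-2)$-molecule space. A product such as $X^\dagger Y_{\mathbf r}$ therefore includes the integral over $\mathbf R$ and the sum over $s,s'$. We write $Y=Y_{\mathbf r=0}$ and $Y_f=\int d\mathbf r\,f(\mathbf r)Y_{\mathbf r}$.

Let $f_\epsilon$ be a Gaussian of unit integral and width $\epsilon$. The continuum Hamiltonian $H$ is the $\epsilon\to0$ limit of

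$$H_\epsilon=H_0+X^\dagger Y_{f_\epsilon}+Y_{f_\epsilon}^\dagger X+c_\epsilon X^\dagger X,\qquad c_\epsilon=\int\!\frac{d\mathbf k}{(2\pi)^3}\frac{|\hat f_\epsilon(\mathbf k)|^2}{k^2}.\tag{2}$$

The last term is the divergent coupling between complexes found for two molecules in Refs. [1,3].

### B. Lattice model

Let the lowest band of $h$ be isolated, with projector $P_0$, real Wannier functions $\phi_i$, and nearest-neighbor tunneling $J$. We take its mean energy as the zero of energy. Let $\Delta>0$ be the bottom of the remaining spectrum of $h$, and let $v=(\int\phi_0^4)^{-1}$.

Choose finitely many bands $\ell$ of $h_B$, with Wannier functions $\mathcal W_{i\ell}$, mean energies $e_\ell$, and mutually orthogonal projectors $\Pi_\ell$ that commute with $h_B$. Put $\Pi=\sum_\ell\Pi_\ell$ and $\gamma_\ell=\int\mathcal W_{0\ell}^*\phi_0^2$. A *channel* is a pair $c=(b,\ell)$, with energy $\nu_c=\nu_b+e_\ell$. We retain the channels in a window $|\nu_c|\le W$.

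Let $a_{is}$ and $B_{ic}$ annihilate a molecule and a complex in these Wannier states. The lattice model is

$$H_{\rm MC}=-J\sum_{\langle i,j\rangle,s}\big[a^\dagger_{is}a_{js}+{\rm H.c.}\big]+\sum_iH_i,\tag{3}$$

$$H_i=\sum_{|\nu_c|\le W}\big[\nu_cB_{ic}^\dagger B_{ic}+B^\dagger_{ic}p_{ic}+p_{ic}^\dagger B_{ic}\big]-\sum_{|\nu_c|>W}\frac{p_{ic}^\dagger p_{ic}}{\nu_c},\qquad p_{ic}=\frac{\gamma_\ell}{\sqrt2}\sum_{ss'}w_b^{ss'}a_{is'}a_{is}.$$

It acts on the states with all molecules in the lowest band and all complexes in retained channels. We call the projector on these states $P$.

Let $|n,\alpha\rangle$ be the eigenstates of $H_i$ with total molecule number $n$, and $U^{(n)}_\alpha$ their energies. In this basis,

$$H_i=\sum_{n,\alpha}U_\alpha^{(n)}|n,\alpha\rangle\langle n,\alpha|,\qquad a^\dagger_{is}=\sum_{n,\alpha,\beta}\mathcal O^{(n+1)}_{\beta\alpha;s}|n+1,\beta\rangle\langle n,\alpha|.\tag{4}$$

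Deleting all states with $n\ge3$ gives a model of the form derived in Ref. [1]. We keep these states.

### C. Error bound

The error depends on the following quantities.

* **Width.** $\Gamma>0$ is any energy such that
$$\sum_{\nu_b\in I}|w_b|^2\le v\Gamma^2\quad\text{for every interval $I$ of length }\Gamma.\tag{5}$$
For isolated resonances, $\Gamma$ can be the largest on-site coupling. For overlapping resonances, it is of the order of the golden-rule rate at which an on-site pair forms complexes.
* **Spectral range.** $\Omega$ is an upper bound on $|\nu_b|$, $|V|$, $|V_B|$, $\Delta$ and $\|h_B\Pi\|$.
* **Bandwidths.** With $\mathcal J_B=\max_\ell\|(h_B-e_\ell)\Pi_\ell\|$, set $\mathcal J=\|hP_0\|+\mathcal J_B$. Let $\mathcal J'$ be $\mathcal J_B$ plus the norm of the part of $hP_0$ omitted from Eq. (3).
* **Leakage.** $q$ is the smallest number such that, for all coefficients $C_{ij}$,
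$$\Big\|\sum_{ij}C_{ij}\phi_i\phi_j-\sum_{i\ell}C_{ii}\gamma_\ell\mathcal W_{i\ell}\Big\|_2^2\le\frac{q^2}{v}\sum_{ij}|C_{ij}|^2.$$
It measures off-site pairing and pairing into discarded BCC bands, and depends only on the Wannier functions.

From these we form

$$L=\ln\Big(e+\frac\Omega\Gamma\Big),\quad \Gamma_*=\Gamma L(1+vF),\quad \kappa=v\Gamma\Omega^{1/2}L^2,\quad \delta=\sqrt{\frac{\Gamma_*}W}+\frac{\mathcal J}W+\sqrt\kappa+q.\tag{6}$$

**Main result.** *There are constants $C$ and $p$, depending only on the number of internal states, with the following property. Put $C_N=CN^p$. If $0<W\le\Delta/C_N$, then for all $t$,*

$$\big\|\big(e^{-iHt}-e^{-iH_{\rm MC}t}\big)P\big\|\le C_N\big[(1+\Gamma_*|t|)\,\delta+\mathcal J'|t|\big].\tag{7}$$

Equation (7) applies to every initial state of the lattice model, whatever its site occupancies. It assumes nothing about the spacing or statistics of the $\nu_b$, and nothing about the relative size of $J$ and $\Gamma$.

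The length $v\Gamma$ is, up to a numerical factor, an energy-averaged scattering length. Small $\kappa$ means that this length is short compared with the de Broglie wavelength at energy $\Omega$. This allows $\Omega\gg\Delta$. Section V C gives a limit in which the right side of Eq. (7) vanishes on the tunneling time scale.

Below, $\lesssim$ denotes an inequality up to a factor of the form $CN^p$.

## III. Regularization of interactions in the many-body, multi-channel model

With one closed channel and no lattice, Eq. (2) is a Galilean Lee model [9], whose zero-range limit was constructed by Schrader [10]. We need an explicit form of the limit with many channels and a lattice. We obtain it by a dressing transformation, in the spirit of Ref. [11].

Fix $K>0$, and let

$$g(\mathbf r)=\frac{e^{-\sqrt Kr}}{4\pi r},\qquad \rho=Kg,\qquad A=-Y_g^\dagger X.$$

Then $(K-\nabla^2)g=\delta^3(\mathbf r)$, $\int\rho=1$, and $\|g\|_2^2=1/(8\pi\sqrt K)$. With $G^2=\sum_b|w_b|^2$, we have $\|X\|\lesssim G$ and $\|A\|\lesssim G\|g\|_2$. The operator $A$ lowers the number of complexes, so $e^{\pm A}$ is a finite sum.

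At finite $\epsilon$ we use $g_\epsilon=g*f_\epsilon$ in place of $g$, and call the resulting operator $A_\epsilon$. We now compute $\tilde H_\epsilon=e^{-A_\epsilon}H_\epsilon e^{A_\epsilon}$.

A pair and a complex have the same center-of-mass kinetic energy. Therefore

$$[H_0,A_\epsilon]+Y^\dagger_{f_\epsilon}X=KY_{g_\epsilon}^\dagger X+\int d\mathbf r\,g_\epsilon(\mathbf r)Y_{\mathbf r}^\dagger\big(X[\nu]-D_{\mathbf r}X\big).\tag{8}$$

Here $X[\nu]$ is $X$ with an extra factor $\nu_b$, and $D_{\mathbf r}(\mathbf R)=V(\mathbf R+\frac{\mathbf r}2)+V(\mathbf R-\frac{\mathbf r}2)-V_B(\mathbf R)$. Every term in Eq. (8) contains only $\psi^\dagger$ and $B$, and so commutes with $A_\epsilon$.

The other operators transform as

$$e^{-A_\epsilon}X^\dagger e^{A_\epsilon}=X^\dagger+Y_{g_\epsilon}^\dagger\mathsf G,\qquad e^{-A_\epsilon}\psi_se^{A_\epsilon}=\psi_s+\Phi_s,$$

$$\Phi_s(\mathbf R)=-\sqrt2\sum_{s'}\int d\mathbf R'\,g_\epsilon(\mathbf R-\mathbf R')\,\psi^\dagger_{s'}(\mathbf R')X_{ss'}\big(\tfrac{\mathbf R+\mathbf R'}2\big),$$

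where $\mathsf G=\sum_bw_b^*w_b^T$ is a matrix on internal-state pairs, of norm at most $G^2$. Normal ordering gives

$$e^{-A_\epsilon}Y_{f_\epsilon}e^{A_\epsilon}=Y_{f_\epsilon}-\langle f_\epsilon,g_\epsilon\rangle X+\int d\mathbf r\,f_\epsilon(\mathbf r)\mathcal E_{\mathbf r}.$$

The operator $\mathcal E_{\mathbf r}$ consists of two terms $\Phi\psi$ and one term $\Phi\Phi$, with arguments $\mathbf R\pm\mathbf r/2$ and coefficients $\pm1/\sqrt2$. The contraction cancels the divergence of the counterterm:

$$c_\epsilon-\langle f_\epsilon,g_\epsilon\rangle=\int\!\frac{d\mathbf k}{(2\pi)^3}\frac{K|\hat f_\epsilon|^2}{k^2(k^2+K)}=\frac{\sqrt K}{4\pi}+O(K\epsilon).$$

Setting $\epsilon=0$ in the result, and writing $\mathcal E=\frac{\sqrt K}{4\pi}X+\mathcal E_{\mathbf r=0}$, we obtain

$$\tilde H=H_0+\mathcal V,\qquad \mathcal V=X^\dagger Y+Y_\rho^\dagger X+\mathcal V',\tag{9}$$

$$\mathcal V'=\frac1K\int d\mathbf r\,\rho\,Y_{\mathbf r}^\dagger\big(X[\nu]-D_{\mathbf r}X\big)+\frac1KY_\rho^\dagger\mathsf GY+\Big(X^\dagger+\frac1KY_\rho^\dagger\mathsf G\Big)\mathcal E.$$

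To bound $\mathcal E$, note that $0\le g_\epsilon\le1/(4\pi r)$ by Newton's theorem. Also, the creation operator in $\Phi$ costs at most a factor $\sqrt N$, so

$$\|\Phi(\mathbf R)\Psi\|^2\lesssim\int d\mathbf R'\,g_\epsilon(2\mathbf R-2\mathbf R')^2\,\|X(\mathbf R')\Psi\|^2.$$

Hardy's inequality bounds this by $\|\nabla X\Psi\|^2$ for every $\mathbf R$. Its integral over $\mathbf R$ is $\lesssim\|g\|_2^2\|X\Psi\|^2$. For $\Phi\psi$ we use the first bound. For $\Phi\Phi$ we use one bound on each factor, since $X$ commutes with $\Phi$. This gives

$$\|\mathcal E\Psi\|\lesssim(1+G\|g\|_2)\|Z\Psi\|,\qquad Z=(K-\nabla_{\mathbf R}^2)^{1/2}X.\tag{10}$$

The domain of $H_0$ is the Sobolev space $H^2$. The operator $Z$ is bounded on $H^1$, and $Y$ is bounded on $H^{7/4}$. Hence $\mathcal V$ has relative bound zero with respect to $H_0$.

We next check that $\|(\tilde H_\epsilon-\tilde H)\Psi\|=O(\epsilon^{1/2})\|\Psi\|_{H^2}$. Since $\int d\mathbf k\,|e^{i\mathbf k\cdot\mathbf r}-1|^2/k^4\propto r$, we have

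$$\|(Y_{\mathbf r}-Y)\Psi\|=O(r^{1/2})\|\Psi\|_{H^2},\qquad \|g_\epsilon(\cdot-\mathbf r)-g\|_2=O\big((\epsilon+r)^{1/2}\big).$$

These estimates handle every term except $\mathcal E_{\mathbf r}$. Its difference from the limit telescopes into terms of two kinds.

* One kernel is replaced by a difference of kernels. We use the $L^2$ norm of that difference. In $\Phi\psi$ we combine it with the embedding $H^2(\mathbb R^3)\subset L^\infty$, and in $\Phi\Phi$ with Hardy's inequality for the other factor.
* An argument of $\Psi$ is translated by $O(r)$. This adds a factor $r$ and one derivative to the bounds above.

Averaging with $f_\epsilon(\mathbf r)$ gives the claim.

For large imaginary $\zeta$, the Neumann series now shows that $(\tilde H-\zeta)^{-1}$ exists and is the norm limit of $(\tilde H_\epsilon-\zeta)^{-1}$. Also $A_\epsilon\to A$ in norm. Thus $H_\epsilon$ converges in the norm resolvent sense, at rate $\epsilon^{1/2}$, to

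$$H=e^A\tilde He^{-A}\quad\text{on the domain }e^AH^2.\tag{11}$$

The limiting resolvents at $\zeta$ and $\zeta^*$ are adjoint to each other, so $H$ is self-adjoint. It is bounded below, because the Neumann series also converges for all large negative $\zeta$. It does not depend on $K$, because $H_\epsilon$ does not. No three-body counterterm is needed for any $N$.

## IV. Time-averaged bounds on the couplings

### A. Choice of scales

The left side of Eq. (7) is at most 2. By enlarging $C_N$, we may therefore assume that $\delta$ is smaller than any fixed inverse polynomial in $N$. We set

$$K=\Omega/\sqrt\kappa,\qquad \sigma=v\Gamma L,\qquad \eta=C'N^{p'}\Gamma_*,$$

where $C'\ge1$ and $p'$ are fixed in Sec. IV C. We may then assume $\kappa,q\le1$, $\mathcal J\le W$, and $\Gamma\le\eta\le W\le\Delta\le\Omega\le K$.

The definitions and Eq. (5) give

$$G^2\lesssim\sigma\Omega,\qquad \sigma\sqrt KL\le\sqrt\kappa,\qquad\sigma(F+1/v)=\Gamma_*,\qquad\|A\|\lesssim G\|g\|_2\lesssim\sqrt\kappa.\tag{12}$$

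The Sobolev inequality gives $1/v\lesssim\|\nabla\phi_0\|_2^3\lesssim\Omega^{3/2}$. Hence $\kappa\gtrsim\Gamma/\Omega$, and $\ln(K/\Gamma)\lesssim L$.

A *multiplier* is a family of self-adjoint operators $\theta_b$ that commute with $h_B$ and have norms $\lesssim1$. Let $X[\theta]$ be $X$ with $B_b$ replaced by $\theta_bB_b$. We use the normalized operators

$$x[\theta]=\frac{X[\theta]}{\sqrt\sigma},\qquad y=\sqrt\sigma\,Y,\qquad y_\rho=\sqrt\sigma\,Y_\rho,\qquad y_D=\sqrt\sigma\!\int\!d\mathbf r\,\rho\frac{D_{\mathbf r}}\Omega Y_{\mathbf r},\qquad z=\frac Z{\sqrt{\sigma K}},$$

with $x=x[1]$ and $\bar x=x[\nu/\Omega]$.

By Eqs. (10) and (12), $\mathcal V'$ is a finite sum of terms $\Theta^\dagger M$, where $\Theta\in\{x,y_\rho,y_D\}$ and

$$\|M\Psi\|\lesssim\sqrt\kappa\,\big(\|\bar x\Psi\|+\|y\Psi\|+\|z\Psi\|\big).\tag{13}$$

The small factor comes from $\Omega/K$, $G^2/(\sigma K)$, or $\sigma\sqrt K$. We have also used $\|x\Psi\|\le\|z\Psi\|$.

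### B. Uncoupled system

Let $I$ be an interval of length $|I|\ge\Gamma$, let $E_I=\sup_{E\in I}|E|$, and let $1_I$ be the spectral projector of $H_0$ on $I$. We claim that

$$\|X[\theta]1_I\|^2\lesssim v\Gamma|I|,\qquad\|Z1_I\|^2\lesssim(K+E_I)\|X1_I\|^2,\tag{14}$$

$$\|Y_{\mathbf r}1_I\|^2\lesssim|I|\,(E_I+\Omega)^{1/2}+F.\tag{15}$$

For the first bound, work in first quantization without symmetrizing. There $X$ contracts the label $b$ of the first complex with $w_b^*$, up to a factor of at most $\sqrt N$. Write $H_0=\nu_b+H''$, where $H''$ does not act on that label. Then

$$X1_IX^\dagger\le N\sum_b|w_b|^2\,1_I(\nu_b+H''),$$

and Eq. (5) applies at each point of the spectrum of $H''$. A multiplier commutes with $H_0$ and does not affect the estimate.

For the second bound, note that $h_B$ of the first complex commutes with $H_0$. It is at most $E_I+N\Omega$ on the range of $1_I$, and it controls $-\nabla_{\mathbf R}^2$.

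Equation (15) is an interaction Morawetz estimate [12]. Take a normalized state $\Psi=1_I\Psi$ with a fixed number of free molecules. Put $\boldsymbol\xi=\mathbf r_1-\mathbf r_2-\mathbf r$, $a=(\xi^2+a_0^2)^{1/2}$, and $\mathsf M=-i(\nabla a\cdot\nabla+\frac12\nabla^2a)$, with all derivatives taken in $\boldsymbol\xi$. Then

$$i[H_0,\mathsf M]=-2\nabla\cdot(\partial^2a)\nabla-\tfrac12\nabla^4a-\nabla a\cdot\nabla\big[V(\mathbf r_1)+V(\mathbf r_2)\big].$$

The first term is nonnegative because $a$ is convex. The second tends to $4\pi\delta^3(\boldsymbol\xi)$ as $a_0\to0$. The third is bounded by $F$.

On the left we may subtract the midpoint of $I$ from $H_0$. The expectation value is then at most $|I|\,\|\mathsf M\Psi\|\le4|I|\,\|\nabla\Psi\|$, by Hardy's inequality. The kinetic energy is at most $E_I+N\Omega$, and Eq. (15) follows.

We now combine these bounds over dyadic energy shells. For $|E|\le K$ and $\eta\le\tau\le K$, define

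$$\mu=|H_0-E-i\tau|,\qquad\Lambda=\min(\mu,K)^{-1/2},\qquad\Lambda'=(\mu\Lambda)^{-1}.$$

Note that $\Lambda'\le\Lambda\le\tau^{-1/2}$. With $\lambda_\tau^2=\sqrt\kappa+\Gamma_*/\tau$, we have

$$\|x[\theta]\Lambda\|+\|z\Lambda'\|\lesssim1,\qquad\|y\Lambda'\|+\|y_\rho\Lambda\|+\|y_D\Lambda\|\lesssim\lambda_\tau.\tag{16}$$

Indeed, each squared norm is at most the sum of the squared norms on the shells. There are $\lesssim L$ shells $\mu\sim2^k\tau$ below $K$. On each of them, Eqs. (14) and (15) give $v\Gamma$ for $X[\theta]$, $Kv\Gamma$ for $Z$, and $\sqrt K+F/(2^k\tau)$ for $Y_{\mathbf r}$. The last bound also holds for averages over $\rho$.

The region $\mu>K$ contributes as follows.

* For $X[\theta]\Lambda$, it gives $G^2/K\lesssim\sigma$.
* For $Y_\rho\Lambda$ and its analogue with $D_{\mathbf r}/\Omega$, it gives $\|\rho\|_2^2/K\lesssim\sqrt K$.
* For $Z\Lambda'$, the shells $\mu\sim2^kK$ give $\sum_k2^{-k}G^2\lesssim\sigma K$.
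* For $Y\Lambda'$, they give $\sum_k4^{-k}K^{-1}[(2^kK)^{3/2}+F]\lesssim\sqrt K+F/K$.

Together with Eq. (12), this proves Eq. (16).

### C. Coupled system

Take $\tau=\eta$ and $\zeta=E+i\eta$. Equations (9), (13) and (16) give $\|\Lambda\mathcal V\Lambda'\|\lesssim\lambda_\eta$, with a constant that does not depend on $\eta$. We choose $C'$ and $p'$ so large that this norm is at most $1/2$ for small $\kappa$. Since $(H_0-\zeta)/\mu$ is unitary,

$$(\tilde H-\zeta)^{-1}=\Lambda'\,\mathsf R\,\Lambda,\qquad\mathsf R=\Big[\frac{H_0-\zeta}\mu+\Lambda\mathcal V\Lambda'\Big]^{-1},\qquad\|\mathsf R\|\le2.\tag{17}$$

Call an operator $\Theta$ *admissible* if $\|\Theta\Lambda\|\lesssim1$ for $\tau=\eta$ and all $|E|\le K$. The operators $\sqrt\eta$, $x[\theta]$, $y_\rho$ and $y_D$ are admissible. Every admissible operator has norm $\lesssim\sqrt K$.

If $I$ has length $\eta$ and midpoint $E$, then Eqs. (11) and (17) give

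$$\|1_I(H)e^A\Theta^\dagger\|\le2\eta\,\|e^A\Lambda'\mathsf R\Lambda\Theta^\dagger\|\lesssim\sqrt\eta.\tag{18}$$

Let $P_K$ project on $|H|\le K/2$. Equation (18) implies the smoothing estimate

$$\int_0^t dt'\,\big\|\Theta e^{A^\dagger}e^{\pm iHt'}P_K\Psi\big\|^2\lesssim(1+\eta t)\|\Psi\|^2.\tag{19}$$

The argument is Kato's [13]. Choose a function $\varphi$ with $|\varphi|\ge1$ on $[0,1]$, whose Fourier transform is bounded and supported in $[-\frac12,\frac12]$. By Plancherel's theorem, the integral over $[0,1/\eta]$ is at most a constant times

$$\eta^{-2}\int dE\,\Big\|\Theta e^{A^\dagger}\hat\varphi\Big(\frac{E\pm H}\eta\Big)P_K\Psi\Big\|^2\lesssim\eta^{-1}\int dE\,\Big\|\hat\varphi\Big(\frac{E\pm H}\eta\Big)\Psi\Big\|^2\lesssim\|\Psi\|^2.$$

Adding consecutive time intervals of length $1/\eta$ gives Eq. (19).

## V. Derivation of lattice model

### A. Eliminating distant channels and higher bands

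Consider states with all molecules in the lowest band and with arbitrary complexes. On these states define

$$Y_{{\rm loc};ss'}(\mathbf R)=\tfrac1{\sqrt2}\sum_{i\ell}\gamma_\ell\mathcal W_{i\ell}(\mathbf R)a_{is'}a_{is}.$$

Bessel's inequality and the definition of $q$ give, on the same states,

$$\|Y_{\rm loc}\|\lesssim v^{-1/2},\qquad\|Y-Y_{\rm loc}\|\lesssim qv^{-1/2},\qquad\|\Pi Y_\rho-Y_{\rm loc}\|\lesssim(q+\sqrt\kappa)v^{-1/2}.\tag{20}$$

The last bound needs two more observations. First, for a pair in the lowest band, the kernel of $Y_{\mathbf r}Y_{\mathbf r}^\dagger$ is a product of two translates of $P_0(\mathbf R,\mathbf R')$. Its modulus is at most the mean of two translates of $P_0(\mathbf R,\mathbf R')^2$, which is the kernel at $\mathbf r=0$. Hence $\|Y_{\mathbf r}\|\lesssim v^{-1/2}$ for all $\mathbf r$.

Second, $\rho-\delta^3=\nabla^2\rho/K$, and on the annihilated pair $-\nabla_{\mathbf r}^2=h_1+h_2-h_B-D_{\mathbf r}$. Since $\|h_B\Pi\|\le\Omega$, we get $\|\Pi(Y_\rho-Y)\|\lesssim(\Omega/K)v^{-1/2}$, which completes Eq. (20).

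Let $X_<$ and $X_>$ be the parts of $X$ that annihilate channels with $|\nu_c|\le W$ and $|\nu_c|>W$. Let $X_S$ be $X_>$ with an extra factor $1/\nu_c$. Define

$$\mathsf U=-\sum_{|\nu_c|>W}\frac{w_b^*w_b^T\,\Pi_\ell}{\nu_c},\qquad S=-X_S^\dagger Y_{\rm loc},\qquad\Xi=X+\mathsf UY_{\rm loc}.$$

The operator $S$ is a Schrieffer-Wolff dressing [14] by the distant channels. The $\Pi_\ell$ are orthogonal, so each norm can be estimated one band at a time. Summing Eq. (5) over dyadic ranges of $|\nu_c|$ gives

$$\|X_<\|^2\lesssim\sigma W,\qquad\|X_S\|^2\lesssim\sigma/W,\qquad\|\mathsf U\|\lesssim\sigma,\qquad\|S\|\lesssim\sqrt{\Gamma_*/W}.\tag{21}$$

The commutation relations of the $B_b$ give

$$XS=\mathsf UY_{\rm loc}+SX,\tag{22}$$

where the last $S$ acts on the remaining $N-2$ molecules. The same identity holds for $X[\nu/\Omega]$, with a factor $\nu_b/\Omega$ inserted in $\mathsf U$.

On the range of $P$, consider

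$$H_P=H_0+X_<^\dagger Y_{\rm loc}+Y_{\rm loc}^\dagger\Xi.$$

This is $H_{\rm MC}$ with the exact one-particle dispersions restored, so $\|H_P-H_{\rm MC}\|\le N\mathcal J'$. Equations (20) and (21) give $\|H_P\|\lesssim W$. The hypothesis on $W$ therefore allows us to assume $\|H_P\|\le\Delta/4$.

Let $Q$ project on the states with all complexes in retained channels and at least one molecule outside the lowest band. On these states $H_0\ge\Delta-N(W+\mathcal J)\ge\Delta/2$. Hence the series

$$S'=-\sum_{k\ge0}H_0^{-k-1}QY_\rho^\dagger\,\Xi\,H_P^k$$

converges, and it solves

$$H_0S'-S'H_P=-QY_\rho^\dagger\Xi.\tag{23}$$

For $\chi$ in the range of $P$, introduce the norm

$$\|\chi\|_*=\sqrt\eta\,\|\chi\|+\|\bar x\chi\|+\sum_{k\ge0}(2/\Delta)^k\|xH_P^k\chi\|.$$

Equations (20) and (21) imply

$$\|\chi\|_*\lesssim\sqrt W\|\chi\|,\qquad\sum_{k\ge0}(2/\Delta)^k\|\Xi H_P^k\chi\|\lesssim\sqrt\sigma\,\|\chi\|_*.$$

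The argument of Sec. IV C also applies to $H_P$. Indeed, $\|\sqrt\sigma Y_{\rm loc}\Lambda\|\lesssim(\Gamma_*/\eta)^{1/2}$, so $\|\Lambda(H_P-H_0)\Lambda'\|\le1/2$ on the range of $P$ when $C'$ and $p'$ are large enough. Thus Eq. (19) holds for $x[\theta]$ with $H_P$ in place of $H$, and without the factors $e^{A^\dagger}$ and $P_K$. Since $H_P^k$ commutes with the evolution, Minkowski's inequality gives

$$\int_0^tdt'\,\|e^{-iH_Pt'}\chi\|_*^2\lesssim(1+\eta t)\|\chi\|^2.\tag{24}$$

We need two estimates on $S'$. Take $E=0$ and $\tau=\Delta$ in Eq. (16). Then $H_0^{-k-1}Q=\Lambda'M_k\Lambda$ with $\|M_k\|\lesssim(2/\Delta)^k$, so

$$\|yS'\chi\|\lesssim\lambda_\Delta^2\|\chi\|_*\lesssim\delta\|\chi\|_*,\qquad\|\bar xS'\chi\|+\|zS'\chi\|\lesssim\|\chi\|_*.\tag{25}$$

Next, apply Eq. (15) on the shells $H_0\sim2^k\Delta$. This gives $\|H_0^{-1}Qy_\rho^\dagger\|^2\lesssim\sigma(\sqrt\Omega/\Delta+F/\Delta^2)\lesssim\delta^2/\Delta$. On the range of $Q$ we have $X=X_<$. Therefore

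$$\|S'\chi\|\lesssim\delta\Delta^{-1/2}\|\chi\|_*,\qquad\|xS'\chi\|\lesssim\delta\|\chi\|_*.\tag{26}$$

### B. Proof of the error bound

Let $T=1+S+S'$. It maps the range of $P$ into the domain of $H_0$. By Eqs. (12), (21) and (26), $\|(e^AT-1)P\|\lesssim\delta$.

Using Eqs. (22) and (23), and the fact that $S$ commutes with $X_<^\dagger$, we find

$$\begin{aligned}\mathcal D\equiv\tilde HT-TH_P={}&X^\dagger(Y-Y_{\rm loc})&&\text{(i)}\\&+X_>^\dagger Y_{\rm loc}+[H_0,S]&&\text{(ii)}\\&+(PY_\rho^\dagger-Y_{\rm loc}^\dagger)\Xi&&\text{(iii)}\\&+X^\dagger YS+Y_\rho^\dagger SX-X_<^\dagger SY_{\rm loc}-SY_{\rm loc}^\dagger\Xi&&\text{(iv)}\\&+\mathcal V'(1+S)&&\text{(v)}\\&+\mathcal VS'.&&\text{(vi)}\end{aligned}$$

We claim that each line is a finite sum of terms $\Theta^\dagger M$, with $\Theta$ admissible and

$$\|M\chi\|\lesssim\delta\|\chi\|_*.\tag{27}$$

We use $\sigma/v\le\eta$ throughout.

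(i) Take $\Theta=x$. By Eq. (20), $\|M\|\lesssim q\sqrt\eta$.

(ii) If the bands were flat, the two terms would cancel. The dispersion of the created complex leaves $X[\theta]^\dagger Y_{\rm loc}$ times $\mathcal J/W$, for a multiplier $\theta$. The dispersion of the annihilated pair leaves $X_S^\dagger(Y_{\rm loc}H_0-H_0Y_{\rm loc})$, and the bracket has norm $\lesssim\mathcal Jv^{-1/2}$. Since $WX_S$ has the form $X[\theta]$, both terms have $\Theta=x[\theta]$ and $\|M\|\lesssim(\mathcal J/W)\sqrt\eta$.

(iii) Take $\Theta=\sqrt\eta$. We have $\Xi\chi=\Pi\Xi\chi$, so the last bound in Eq. (20) gives $\|M\chi\|\lesssim(q+\sqrt\kappa)\|\chi\|_*$.

(iv) Take $\Theta=x$, $y_\rho$, $X_</\sqrt\sigma$ and $\sqrt\eta$, respectively. The operator $S$ keeps all molecules in the lowest band, so Eq. (20) applies. In each case $\|M\chi\|\lesssim\|S\|\,\|\chi\|_*$.

(v) We use Eq. (13) with $\Psi=(1+S)\chi$. Equations (20) and (22) give $\|x\Psi\|+\|\bar x\Psi\|+\|y\Psi\|\lesssim\|\chi\|_*$. Also $X\Psi=\Pi X\Psi$ and $\|(K-\nabla^2)^{1/2}\Pi\|\lesssim\sqrt K$, so $\|z\Psi\|\lesssim\|x\Psi\|$.

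(vi) Write $\mathcal V=x^\dagger y+y_\rho^\dagger x+\mathcal V'$, and use Eqs. (13), (25) and (26).

This proves the claim. For $t>0$, Duhamel's formula now reads

$$e^{-iHt}e^AT-e^ATe^{-iH_Pt}=-i\int_0^tdt'\,e^{-iH(t-t')}e^A\mathcal D\,e^{-iH_Pt'}.$$

Take the matrix element between $P_K\Psi$ and $\chi$, where $\Psi$ and $\chi$ are unit vectors. By the Cauchy-Schwarz inequality, a term $\Theta^\dagger M$ contributes at most

$$\Big(\int_0^tdt'\,\|\Theta e^{A^\dagger}e^{iH(t-t')}P_K\Psi\|^2\Big)^{1/2}\Big(\int_0^tdt'\,\|Me^{-iH_Pt'}\chi\|^2\Big)^{1/2}.$$

By Eqs. (19), (24) and (27), this is $\lesssim\delta(1+\eta t)$.

For the high-energy part, Eq. (27) gives $\|\mathcal D\|\lesssim\delta\sqrt{KW}$. Hence

$$\|(1-P_K)e^AT\|\le\frac2K\|e^A(TH_P+\mathcal D)\|\lesssim\frac WK+\delta\lesssim\delta.$$

Finally, replacing $e^AT$ by $1$ costs $\lesssim\delta$, and replacing $H_P$ by $H_{\rm MC}$ costs at most $N\mathcal J't$. Negative times are treated in the same way. Since $\eta\lesssim\Gamma_*$, this proves Eq. (7). ∎

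### C. Deep sinusoidal lattice

Take the cubic lattice of Ref. [1], with $V_B=2V$, recoil energy $E_R$, depth $uE_R$, and trap frequency $\omega=2\sqrt uE_R$. We quote the following standard facts about the limit $u\to\infty$ [15].

* $\Delta\simeq\omega$ and $J\simeq(4/\sqrt\pi)u^{3/4}e^{-2\sqrt u}E_R$.
* Longer-range tunneling, and the width of any fixed BCC band, are smaller than $J$ by factors exponentially small in $\sqrt u$. Overlaps of Wannier functions on different sites are also exponentially small.
* A one-dimensional Wannier function with band index $\ell$ has an expansion in powers $u^{-k/2}$. The $k$th term is the oscillator Gaussian times a polynomial of degree at most $\ell+4k$.

It follows that $vF=O(u^{1/4})$ and $v\omega^{3/2}=O(1)$.

The functions $\phi_0^2$ and $\mathcal W_{0\ell}$ contain the same Gaussian. Comparing their expansions order by order shows that $\phi_0^2$ lies, up to relative order $u^{-(j+1)/2}$, in the span of the bands with index at most $4j$ in each direction. Keeping those bands gives $q=O(u^{-(j+1)/2})$.

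Now choose $\Gamma=J$, $W=\sqrt{J\omega}$ and $\Omega=\omega(\omega/J)^{3/2}$. This admits spectra whose total on-site coupling, of order $\sqrt{\Gamma\Omega}$, is much larger than the band gap. We have $L=O(\sqrt u)$ and $\Gamma_*=O(Ju^{3/4})$, and every term in $\delta$ except $q$ is exponentially small. For fixed $N$ and $j\ge1$, Eq. (7) becomes

$$\big\|\big(e^{-iHt}-e^{-iH_{\rm MC}t}\big)P\big\|=O\big(u^{1/4-j/2}\big)\,(1+J|t|).\tag{28}$$

This holds uniformly over all BCC spectra with $|\nu_b|\le\Omega$ that obey Eq. (5).

## VI. On-site parameters at higher filling

For spinless bosons, write $g_c=\gamma_\ell w_b$, which we take to be real. Degenerate channels can be combined into one coupled channel, so we take the retained $\nu_c$ to be distinct and their $g_c$ to be nonzero. Define

$$\Sigma(E)=\sum_{|\nu_c|\le W}\frac{g_c^2}{E-\nu_c}-\sum_{|\nu_c|>W}\frac{g_c^2}{\nu_c}.$$

Let $|n\rangle$ be the state of $n$ free molecules on a site. The two-molecule energies $U_\alpha$ and overlaps $\mathcal O_\alpha=\langle2|2,\alpha\rangle$ satisfy

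$$\frac1{E-\Sigma(E)}=\sum_\alpha\frac{\mathcal O_\alpha^2}{E-U_\alpha}.\tag{29}$$

The two-molecule data therefore determine $\Sigma$, and with it $H_i$ at every occupancy.

For three molecules, $|3\rangle$ couples with strength $\sqrt3g_c$ to the state $|1;c\rangle$ of one molecule and one complex. The background shift is tripled. The energies $E_\beta=U^{(3)}_\beta$ thus solve $E=3\Sigma(E)$. Assume that no $U_\alpha$ vanishes. Equation (29) then turns this condition into

$$\sum_\alpha\mathcal O_\alpha^2\,\frac{E_\beta}{E_\beta-U_\alpha}=\frac32.\tag{30}$$

With $|c\rangle$ the state of one complex, the eigenvectors are

$$|2,\alpha\rangle=\mathcal O_\alpha\Big[|2\rangle+\sum_c\frac{g_c|c\rangle}{U_\alpha-\nu_c}\Big],\qquad|3,\beta\rangle=\sqrt{\mathcal Z_\beta}\Big[|3\rangle+\sum_c\frac{\sqrt3g_c|1;c\rangle}{E_\beta-\nu_c}\Big],$$

where $\mathcal Z_\beta^{-1}=1-3\Sigma'(E_\beta)$. Partial fractions give

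$$\langle3,\beta|a^\dagger|2,\alpha\rangle=\sqrt{3\mathcal Z_\beta}\,\mathcal O_\alpha\Big[1+\frac{\Sigma(U_\alpha)-\Sigma(E_\beta)}{E_\beta-U_\alpha}\Big].$$

Inserting $\Sigma(U_\alpha)=U_\alpha$ and $\Sigma(E_\beta)=E_\beta/3$, and differentiating Eq. (29), we obtain

$$\mathcal O^{(3)}_{\beta\alpha}=2\sqrt{\frac{\mathcal Z_\beta}3}\,\frac{\mathcal O_\alpha E_\beta}{E_\beta-U_\alpha},\qquad\frac1{\mathcal Z_\beta}=\frac43\sum_\alpha\frac{\mathcal O_\alpha^2E_\beta^2}{(E_\beta-U_\alpha)^2}-2.\tag{31}$$

With a single on-site state, Eqs. (30) and (31) return the Bose-Hubbard values $3U$ and $\sqrt3$.

The states with $n\ge3$ cannot be discarded in general. In the limit of Sec. V C, take one complex whose lowest channel has $\nu_c=0$ and coupling of order $J$. Start with three bosons on consecutive sites. Then $\|H_{\rm MC}\|=O(J)$, and the amplitude for all three to reach the middle site is

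$$-\sqrt6\,(Jt)^2+O\big((Jt)^3\big),$$

uniformly in $u$. By Eq. (28), the continuum amplitude has the same limit. At small fixed $Jt$, any model that excludes triple occupancy therefore has an error bounded away from zero as $u\to\infty$, while the error of Eq. (3) tends to zero.

The Pauli principle does not enforce the constraint for two-component fermions either. A third molecule can enter a site through the closed-channel part of $|2,\alpha\rangle$, which has weight $1-|\mathcal O_\alpha|^2$. Pauli blocking then prevents the complex from dissociating on that site, so the three-molecule energies are the bare $\nu_c$.

## VII. Conclusions and outlook

We have derived a multi-channel Hubbard model for NRMs from the zero-range continuum model, with an error bound that is uniform in the number of complexes. The derivation allows any site occupancy and uses the true Wannier functions. Higher occupancy needs no new collision parameters, and for spinless bosons the three-molecule parameters follow from Eqs. (30) and (31).

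The result has several limits.

* We have not evaluated $C$ and $p$, so Eq. (7) does not certify a numerical accuracy for a given experiment.
* The bound grows with $N$, and does not address the thermodynamic limit at fixed density.
* It requires $\Gamma\ll\Delta$ and $\kappa\ll1$. Band mixing by the resonances is part of our error term, whereas Ref. [1] includes it in its harmonic two-molecule solution.
* Like Ref. [1], the continuum model omits short-range three-molecule forces and dipolar interactions. It also omits loss of complexes through optical excitation [16].

Including that loss, and proving a version of Eq. (7) for local observables that is uniform in $N$, are natural next steps.
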